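\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{repA}{Theorem \ref{T.formula}}
\newtheorem*{repB}{Theorem \ref{T.depth}}
\newtheorem*{repC}{Theorem \ref{T.universal}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\Ind}{Ind}

\title[Binomial edge ideals beyond the unmixed case]{Depth and sequential Cohen--Macaulayness of binomial edge ideals beyond the unmixed case}
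\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minimal primes of a binomial edge ideal $J_G$ are indexed by the cut sets of the graph $G$. For unmixed $J_G$, the accessibility of this set system is equivalent to Serre's condition $(S_2)$. Bolognini, Macchia, Rinaldo and Strazzanti asked for its algebraic meaning when $J_G$ is not unmixed. We prove that if the cut sets form a strongly accessible system, then $R/J_G$ has the largest possible depth, the number of vertices plus the number of components of $G$. The analogous statement holds for generalized binomial edge ideals. The proof rests on a formula for the depth, valid for every graph, in terms of simplicial complexes whose minimal non-faces are vertex separators. In contrast, the sequential Cohen--Macaulay property has no graph-theoretical characterization. Even for strongly accessible systems it depends on the characteristic, and it encodes the Cohen--Macaulay property of an arbitrary pure simplicial complex.
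\end{abstract}

\maketitle

\section{Introduction}

Let $\CC$ be a collection of subsets of $[n]=\{1,\dots,n\}$ with $\emptyset\in\CC$. It is \textit{accessible} if every nonempty member stays in $\CC$ after the removal of a suitable element. It is \textit{strongly accessible} if for all members $S\subsetneq T$ some $t\in T\setminus S$ satisfies $S\cup\{t\}\in\CC$. Both notions come from the theory of greedoids, see \cite{KL83,BHPW10}.

They enter commutative algebra through the \textit{binomial edge ideal} of a simple graph $G$ on $[n]$,
\[
J_G=(x_iy_j-x_jy_i:\{i,j\}\in E(G))\subset R=K[x_1,\dots,x_n,y_1,\dots,y_n],
\]
introduced in \cite{HHHKR10,O11}. Let $c_G(S)$ be the number of connected components of $G-S$, and put $c(G)=c_G(\emptyset)$. A set $S$ is a \textit{cut set} if each of its vertices has neighbors in at least two components of $G-S$. We write $\CC(G)$ for the collection of cut sets. The ideal $J_G$ is radical, and its minimal primes $P_S$ are indexed by $S\in\CC(G)$, with $\dim R/P_S=n-|S|+c_G(S)$. In particular $\depth R/J_G\le n+c(G)$.

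The graph $G$ is called \textit{accessible} if $J_G$ is unmixed and $\CC(G)$ is accessible. Bolognini, Macchia and Strazzanti \cite{BMS22} showed that this is necessary for $R/J_G$ to be Cohen--Macaulay, and conjectured that it is sufficient. Bolognini, Macchia, Rinaldo and Strazzanti \cite{BMRS23}, completing \cite{LMRR23}, proved that it is equivalent to Serre's condition $(S_2)$. They also proved that $\CC(G)$ is strongly accessible in this case. However, unmixedness is very restrictive: among trees it holds only for paths, although the cut sets of every tree are strongly accessible. The following problem is left open in \cite{BMRS23}.

\begin{question}[{\cite[Questions 3.10 (3)]{BMRS23}}]\label{Q.main}
Which algebraic property of $J_G$, if any, is expressed by the (strong) accessibility of $\CC(G)$ when $J_G$ is not unmixed?
\end{question}

There are two natural candidates, each of which reduces to Cohen--Macaulayness for unmixed ideals. One is the equality $\depth R/J_G=n+c(G)$, and the other is the sequential Cohen--Macaulay property. Both hold for block graphs \cite{EHH11,LRR24}. In this paper we show that strong accessibility always implies the first, and that the second is not a combinatorial property at all.

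In Section \ref{S.formula} we compute the depth for every graph. We work with the \textit{generalized binomial edge ideals} $J_{G,m}\subset R_m=K[x_{ij}:i\in[m],j\in[n]]$ of \cite{R13}. Here $m\ge2$, and $J_{G,m}$ is generated by the $2$-minors of $(x_{ij})$ whose two columns form an edge, so that $J_{G,2}=J_G$. Given a family $\sigma$ of disjoint nonempty sets of vertices, let $\Lambda_G(\sigma)$ be the simplicial complex of those sets of other vertices whose removal separates no member of $\sigma$. Let $h(\Lambda)$ be the largest $q$ with $\widetilde H_{q-1}(\Lambda;K)\ne0$.

\begin{repA}
For every graph $G$ and every $m\ge2$,
\[
\depth R_m/J_{G,m}=n+\min_\sigma\big\{(m-1)|\sigma|-h(\Lambda_G(\sigma))\big\}.
\]
\end{repA}

The closest earlier result is the Hochster-type formula of \`Alvarez Montaner \cite{AM20}, see also \cite{RSK22}, which uses the intervals of a poset of primes built from the $P_S$. The first step of our proof is a version of that formula. The second step replaces the intervals by the complexes $\Lambda_G(\sigma)$, which can be handled by deleting one vertex at a time. Section \ref{S.accessible} uses this to answer Question \ref{Q.main} for strong accessibility.

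\begin{repB}
If $\CC(G)$ is strongly accessible, then $\depth R_m/J_{G,m}=n+(m-1)c(G)$ for every $m\ge2$ and every field. In particular, $R/J_G$ has projective dimension $n-c(G)$.
\end{repB}

This contains the known formulas for block graphs \cite{EHH11,CI20}, and its unmixed case with $m=2$ is the implication conjectured in \cite{BMS22}. For large $m$ we characterize the graphs of maximal depth exactly (Corollary \ref{C.largem}). For $m=2$ we do not know whether plain accessibility suffices in the mixed case.

Section \ref{S.sequential} concerns the second candidate. Sequential Cohen--Macaulayness has been studied for complete bipartite graphs \cite{SZ14}, and for cycles, wheels, block graphs and cones \cite{LRR24}. We determine when it holds for whiskered graphs, and deduce the following.

\begin{repC}
For every pure simplicial complex $\Delta$ there is a graph $G$, with $\CC(G)$ strongly accessible, such that for every field $K$ and every $2\le r\le\infty$
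\[
R/J_G\text{ is sequentially }(S_r)\iff K[\Delta]\text{ satisfies }(S_r).
\]
\end{repC}

Here $(S_\infty)$ means Cohen--Macaulay. Thus the sequential Cohen--Macaulayness of $R/J_G$ depends on the characteristic, and the sequential Serre conditions are pairwise distinct for binomial edge ideals.

\section{The separator complexes of a graph}\label{S.formula}

For a set of vertices $U$, we write $G[U]$ for the induced subgraph and $N(U)$ for the set of vertices outside $U$ with a neighbor in $U$. We put $N[U]=U\cup N(U)$. A \textit{partial partition} of $V(G)$ is a family $\sigma$ of pairwise disjoint nonempty subsets, called \textit{parts}.

\begin{definition}
Let $\sigma$ be a partial partition with union $A$. Its \textit{separator complex} is
\[
\Lambda_G(\sigma)=\{S\subset V(G)\setminus A:\text{each part of $\sigma$ lies in a single component of }G-S\}.
\]
We also let $\Sigma_G(\sigma)\subset\Lambda_G(\sigma)$ consist of those $S$ for which, in addition, distinct parts lie in distinct components of $G-S$.
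\end{definition}

Clearly $\Lambda_G(\sigma)$ is a simplicial complex, possibly void, and $\Lambda_G(\sigma)\setminus\Sigma_G(\sigma)$ is a subcomplex. A minimal non-face of $\Lambda_G(\sigma)$ is a minimal set separating two given vertices, so it is a cut set.

If $\FF$ is the difference of two simplicial complexes, $H_q(\FF)$ and $H^q(\FF)$ denote its relative homology and cohomology over $K$, with a set $S$ placed in degree $|S|$. Thus $H_q(\Lambda)=\widetilde H_{q-1}(\Lambda;K)$ for a simplicial complex $\Lambda$. We set
\[
h(\FF)=\sup\{q:H_q(\FF)\ne0\}.
\]
In particular $h(\{\emptyset\})=0$, while $h=-\infty$ for cones and for the void complex.

\begin{example}\label{E.basic}
If $\sigma$ consists of the components of $G$, then $\Lambda_G(\sigma)=\{\emptyset\}$. Next, let $G$ be connected, let $T$ be minimal among the nonempty cut sets, and let $\sigma$ have the single part $[n]\setminus T$. Then $T$ is the only minimal non-face of $\Lambda_G(\sigma)$. Hence $\Lambda_G(\sigma)$ is the boundary of a simplex, and $h(\Lambda_G(\sigma))=|T|-1$.
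\end{example}

Fix $m\ge2$ and put $B=R_m/J_{G,m}$, graded by $\deg x_{ij}=e_j\in\mathbb Z^n$. For $U\subset[n]$, let $Y_U$ be a product of copies of $\PP^{m-1}$, one for each component $C$ of $G[U]$, with coordinates $x_{1C},\dots,x_{mC}$. If $a\in\mathbb Z^n$ is supported in $U$, let $\OO(a)$ be the line bundle on $Y_U$ of degree $a_C=\sum_{j\in C}a_j$ on the factor $C$. An inclusion $U\subset U'$ induces a morphism $Y_{U'}\to Y_U$, which pulls back $\OO(a)$ to $\OO(a)$. The next lemma is a form of the combinatorial description of $J_{G,m}$ in \cite{HHHKR10,R13}.

\begin{lemma}\label{L.pieces}
If $a\in\mathbb N^n$ has support $U$, the substitution $x_{ij}\mapsto x_{iC}$, where $j\in C$, induces an isomorphism $B_a\cong H^0(Y_U,\OO(a))$. These isomorphisms are compatible with products.
\end{lemma}

\begin{proof}
The substitution is a ring homomorphism on the variables with $j\in U$. In degree $a$ it is surjective and kills $J_{G,m}$, and its kernel is spanned by differences of monomials with the same image. Regard a monomial of degree $a$ as a filling of $a_j$ boxes over each vertex $j$ by row indices. Exchanging two entries over equal or adjacent vertices does not change its class in $B$. These exchanges generate all permutations of the boxes over a component of $G[U]$. Hence monomials with the same image are equal in $B$.
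\end{proof}

\begin{lemma}\label{L.hochster}
Let $d=\min_\tau\{(m-1)|\tau|-h(\Sigma_G(\tau))\}$, where $\tau$ runs over the partial partitions of $[n]$. Then $\depth B=n+d$.
\end{lemma}

\begin{proof}
Let $D_j$ be the ordinary \v Cech complex on $x_{1j},\dots,x_{mj}$, placed in degrees $0,\dots,m-1$. Put $E_U=B\otimes\bigotimes_{j\in U}D_j$. The extended \v Cech complex of $B$, which computes its local cohomology, is the total complex of the cube formed by the natural maps $E_U\to E_{U\cup\{j\}}$. In it, $E_U$ is shifted up by $|U|$.

Fix $a\in\mathbb Z^n$, and let $A=\{j:a_j<0\}$ and $P=\{j:a_j>0\}$. Then $(E_U)_a=0$ unless $A\subset U$. Suppose $A\subset U$, and let $z$ be a monomial involving exactly the columns in $U$. By Lemma \ref{L.pieces},
\[
(B_z)_a=\varinjlim_k B_{a+k\deg z}=H^0(\{z\ne0\},\OO(a)),\qquad \{z\ne0\}\subset Y_{U\cup P}.
\]
This open set is the product of an affine variety with the projective spaces indexed by the components not meeting $U$. On those factors $\OO(a)$ has positive degree, so it has no higher cohomology on $\{z\neq0\}$. Therefore
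\[
H^i((E_U)_a)=H^i(Y_{U\cup P},\OO(a)),
\]
and the maps of the cube induce the pull-backs. If $j\in P$, all the maps in direction $j$ are quasi-isomorphisms, so the local cohomology vanishes in degree $a$.

Assume now $P=\emptyset$. Let $\tau$ be the partition of $A$ cut out by the components of $G[U]$; this means that $[n]\setminus U\in\Sigma_G(\tau)$. The bundle $\OO(a)$ is negative on the $|\tau|$ factors of $Y_U$ meeting $A$, and trivial on the others. Its cohomology is thus concentrated in degree $(m-1)|\tau|$, where it equals
\[
V_\tau(a)=\bigotimes_{C\in\tau}H^{m-1}(\PP^{m-1},\OO(a_C)).
\]
If $U$ and $U\cup\{j\}$ give the same $\tau$, the pull-back is the identity of $V_\tau(a)$.

Enlarging $U$ coarsens $\tau$. So the sets $U$ giving at most $r$ parts span a subcomplex $F_r$ of the degree $a$ part $F$ of the total complex, and
\begin{equation}\label{Eq.graded}
H^i(F_r/F_{r-1})=\bigoplus_{\tau}V_\tau(a)\otimes H_{n+(m-1)r-i}(\Sigma_G(\tau)),
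\end{equation}
where $\tau$ runs over the partitions of $A$ with $r$ parts. This vanishes for $i<n+d$, hence $\depth B\ge n+d$.

Conversely, let $\tau$ attain $d$, let $A$ be its union and $r=|\tau|$, and take $a=-k\sum_{j\in A}e_j$ with $k\gg0$. By \eqref{Eq.graded}, the dimension of $H^{n+d}(F_r/F_{r-1})$ grows like $k^{(m-1)r}$, whereas that of $H^{n+d+1}(F_{r-1})$ is $O(k^{(m-1)(r-1)})$. Hence $H^{n+d}(F_r)\ne0$. This space injects into $H^{n+d}(F)$, because $H^{n+d-1}(F/F_r)=0$.
\end{proof}

The families $\Sigma_G(\tau)$ are defined by two opposite requirements: some vertices must be joined and others must be separated. We now show that the second requirement can be dropped.

\begin{theorem}\label{T.formula}
For every graph $G$ and every $m\ge2$,
\[
\depth R_m/J_{G,m}=n+\min_\sigma\big\{(m-1)|\sigma|-h(\Lambda_G(\sigma))\big\},
\]
where $\sigma$ runs over the partial partitions of $[n]$.
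\end{theorem}

\begin{proof}
Let $d$ be as in Lemma \ref{L.hochster}. Write $\tau\ge\sigma$ if $\tau$ is obtained from $\sigma$ by merging parts. The complex $\Lambda_G(\sigma)$ is the disjoint union of the families $\Sigma_G(\tau)$ with $\tau\ge\sigma$, and those with $|\tau|\le r$ form a subcomplex for each $r$. Hence
\[
h(\Lambda_G(\sigma))\le\max_{\tau\ge\sigma}h(\Sigma_G(\tau))\le(m-1)|\sigma|-d.
\]

It remains to find a $\sigma$ giving equality. Among the partial partitions attaining $d$, choose $\sigma$ with the fewest parts, and put $q=h(\Sigma_G(\sigma))=(m-1)|\sigma|-d$. For $\tau>\sigma$ we have
\[
h(\Sigma_G(\tau))<(m-1)|\tau|-d\le q-1.
\]
So the subcomplex $\Lambda'=\Lambda_G(\sigma)\setminus\Sigma_G(\sigma)$ satisfies $H_{q-1}(\Lambda')=0$. The exact sequence
\[
H_q(\Lambda_G(\sigma))\longrightarrow H_q(\Sigma_G(\sigma))\longrightarrow H_{q-1}(\Lambda')
\]
now gives $H_q(\Lambda_G(\sigma))\ne0$.
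\end{proof}

By Example \ref{E.basic}, the depth is always at most $n+(m-1)c(G)$. Moreover, if $G$ is connected and $T$ is minimal among its nonempty cut sets, then
\begin{equation}\label{Eq.upper}
\depth R_m/J_{G,m}\le n+m-|T|.
\end{equation}
For $m=2$ and $T$ of minimum size, this is the connectivity bound of \cite{BN17}.

\section{Strongly accessible set systems and depth}\label{S.accessible}

We bound the homology of the separator complexes by removing a well-chosen cut vertex. Removing cut vertices is also the idea behind the strongly unmixed ideals of \cite{BMS22}. There one needs a cut vertex whose removal preserves unmixedness. Here the vertices of $\sigma$ are never removed, and this makes a suitable vertex easy to find.

Given $A\subset V(G)$, we say that $G$ is \textit{strongly accessible outside $A$} if the cut sets of $G$ disjoint from $A$ form a strongly accessible system.

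\begin{lemma}\label{L.vertex}
Let $G$ be strongly accessible outside $A$. Let $T$ be disjoint from $A$, with $|T|\ge2$, and let $X,Y$ be distinct components of $G-T$ with $N(X)=N(Y)=T$. Suppose that every vertex of $T$ has a neighbor in $X\cap A$. Then some $v\in T$ is a cut vertex of $G$ such that $G-v$ is strongly accessible outside $A$.
\end{lemma}

\begin{proof}
A \textit{branch} at $v\in T$ is a component $P$ of $G-T$ with $N(P)=\{v\}$. Note that $X$ and $Y$ are not branches. Call a branch $P$ at $v$ \textit{shielded} if $G[P]$ has a cut set $Z_P$, disjoint from $A$, which contains all the neighbors of $v$ in $P$.

\smallskip
\textbf{Claim}: There is a branch that is not shielded.

\smallskip
Suppose not, and let $Z$ be the union of the sets $Z_P$ over all branches at all vertices of $T$. If there are no branches, then $Z=\emptyset$. The components of $G[P]-Z_P$ are components of both $G-Z$ and $G-(Z\cup T)$. Moreover, $X$ and $Y$ are components of $G-(Z\cup T)$. Hence $Z$ and $Z\cup T$ are cut sets of $G$, disjoint from $A$. By strong accessibility, $Z\cup\{v\}$ is a cut set for some $v\in T$.

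A neighbor of $v$ outside $Z$ lies either in $T\setminus\{v\}$ or in a component of $G-T$ that is not a branch. Such a component is disjoint from $Z$ and adjacent to $T\setminus\{v\}$. Every vertex of $T\setminus\{v\}$ is adjacent to $X$. Therefore all the neighbors of $v$ in $G-(Z\cup\{v\})$ lie in the component containing $X$. This contradiction proves the claim.

\smallskip
Let $P$ be a branch at $v$ that is not shielded. It is a component of $G-v$ not containing $X$, so $v$ is a cut vertex. Let $S$ be a cut set of $G-v$ disjoint from $A$. Then $S\cap P$ is a cut set of $G[P]$, so $v$ has a neighbor in $P\setminus S$. It also has a neighbor in $X\cap A$. These two neighbors lie in different components of $G-(S\cup\{v\})$, hence $S\cup\{v\}\in\CC(G)$.

Conversely, if $v\notin S$ and $S\cup\{v\}\in\CC(G)$, then $S\in\CC(G-v)$. So, among sets disjoint from $A$, the map $S\mapsto S\cup\{v\}$ identifies the cut sets of $G-v$ with the cut sets of $G$ containing $v$. Strong accessibility therefore passes to $G-v$.
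\end{proof}

\begin{proposition}\label{P.bound}
Let $\sigma$ be a partial partition with union $A$. If $G$ is strongly accessible outside $A$, then $h(\Lambda_G(\sigma))\le|\sigma|-c(G)$.
\end{proposition}

\begin{proof}
We use induction on $|V(G)\setminus A|$. Put $\Lambda=\Lambda_G(\sigma)$. We may assume that $\Lambda$ is not void, so each part lies in one component of $G$. If $A=V(G)$, then $\Lambda=\{\emptyset\}$ and $|\sigma|\ge c(G)$, as required. If $V(G)\setminus A$ is a nonempty face, then $\Lambda$ is a cone.

Otherwise, some part contains vertices $a,b$ lying in different components of $G[A]$. Let $C$ be the component of $G[A]$ containing $a$. Let $Y$ be the component of $G-N(C)$ containing $b$, and put $T=N(Y)\subset N(C)$. Then $T$ is disjoint from $A$, and it is nonempty because $a$ and $b$ are connected in $G$. If $X$ is the component of $G-T$ containing $C$, then $X\neq Y$ and $N(X)=N(Y)=T$. Every vertex of $T$ has a neighbor in $C\subset X\cap A$.

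Let $v\in T$, and let $\sigma'$ be obtained by adding $v$ to a part that contains one of its neighbors. The faces of $\Lambda$ not containing $v$ form the complex $\Lambda_G(\sigma')$. Since $|\sigma'|=|\sigma|$, induction gives
\[
h(\Lambda_G(\sigma'))\le|\sigma|-c(G).
\]
If $T=\{v\}$, then $\{v\}$ is not a face. So $\Lambda=\Lambda_G(\sigma')$ and we are done.

If $|T|\ge2$, choose $v$ as in Lemma \ref{L.vertex}. We have $\link_\Lambda(v)=\Lambda_{G-v}(\sigma)$ and $c(G-v)\ge c(G)+1$. By induction,
\[
h(\link_\Lambda(v))\le|\sigma|-c(G)-1.
\]
The exact sequence $H_q(\Lambda_G(\sigma'))\to H_q(\Lambda)\to H_{q-1}(\link_\Lambda(v))$ completes the proof.
\end{proof}

\begin{theorem}\label{T.depth}
If $\CC(G)$ is strongly accessible, then $\depth R_m/J_{G,m}=n+(m-1)c(G)$ for every $m\ge2$ and every field. In particular, $R/J_G$ has projective dimension $n-c(G)$.
\end{theorem}

\begin{proof}
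The graph $G$ is strongly accessible outside every set. If $\Lambda_G(\sigma)$ has nonzero homology, Proposition \ref{P.bound} gives $0\le h(\Lambda_G(\sigma))\le|\sigma|-c(G)$. Hence
\[
(m-1)|\sigma|-h(\Lambda_G(\sigma))\ge(m-2)|\sigma|+c(G)\ge(m-1)c(G).
\]
Equality holds when $\sigma$ consists of the components of $G$. Now apply Theorem \ref{T.formula} and the Auslander--Buchsbaum formula.
\end{proof}

If $G$ is an accessible graph, then $\dim R/J_G=n+c(G)$, and $\CC(G)$ is strongly accessible by \cite[Theorem 3.9]{BMRS23}. So in this special case Theorem \ref{T.depth} says that $R/J_G$ is Cohen--Macaulay.

In the other direction, maximal depth forces a weak form of accessibility. For large $m$ the two are equivalent.

\begin{corollary}\label{C.largem}
For a connected graph $G$, the following are equivalent:
\begin{enumerate}
\item every nonempty cut set of $G$ contains a cut vertex of $G$;
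\item $\depth R_m/J_{G,m}=n+m-1$ for every $m\ge\max\{2,n\}$;
\item $\depth R_m/J_{G,m}=n+m-1$ for some $m\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by \eqref{Eq.upper}. Assume (1) and let $m\ge\max\{2,n\}$. If $\sigma=\emptyset$, then $\Lambda_G(\sigma)$ is a cone. If $|\sigma|\ge2$, then $h(\Lambda_G(\sigma))\le n-2$, so $(m-1)|\sigma|-h(\Lambda_G(\sigma))\ge m-1$.

It remains to show that $h(\Lambda_G(\sigma))\le0$ when $\sigma=\{A\}$. A vertex outside $A$ that is not a face can be added to $A$ without changing the complex. So we may assume that every vertex outside $A$ is a face. If there are no non-faces, the complex is $\{\emptyset\}$ or a cone. Otherwise a minimal non-face is a cut set, and thus contains a cut vertex $v$. Since $\{v\}$ is a face, some component of $G-v$ misses $A$. No path between vertices of $A$ enters this component, so the complex is a cone over any of its vertices.
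\end{proof}

\begin{example}
The converse of Theorem \ref{T.depth} fails for mixed ideals. Let $G$ be the cone, with apex $v$, over the disjoint union of two isolated vertices and $K_4$ minus an edge. Let $a,b$ be the two vertices of degree three in the latter graph. Then $\CC(G)=\{\emptyset,\{v\},\{v,a,b\}\}$ is not accessible.

The minimal non-faces of $\Lambda_G(\sigma)$ are cut sets. So if this complex has nonzero homology, it is either $\{\emptyset\}$ or the boundary of $\{v,a,b\}$. In the second case $h=2$. Moreover, $|\sigma|\ge3$ in that case, because $\{v\}$ is a face and each of the three components of $G-v$ meets a part. By Theorem \ref{T.formula}, $\depth R/J_G=8=n+1$.
\end{example}

By Corollary \ref{C.largem}, plain accessibility gives maximal depth for connected graphs when $m$ is large. The proof of Lemma \ref{L.vertex} does use strong accessibility, and we leave the following open.

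\begin{question}
If $\CC(G)$ is accessible and $J_G$ is mixed, is $\depth R/J_G=n+c(G)$?
\end{question}

\section{Sequentially Cohen--Macaulay binomial edge ideals}\label{S.sequential}

From now on $m=2$ and $B=R/J_G$. For a reduced finitely generated $K$-algebra, let $I_d$ be the ideal of elements vanishing on all irreducible components of dimension greater than $d$. The \textit{layer} $L_d=I_d/I_{d-1}$ is zero or unmixed of dimension $d$. The algebra is \textit{sequentially $(S_r)$} if every layer $L$ satisfies $\depth L_\pp\ge\min\{r,\dim L_\pp\}$ for all primes $\pp$, see \cite{HTYZ11}. The zero module has infinite depth. For $r=\infty$ this is the sequential Cohen--Macaulay property of \cite{S96}.

Let $H$ be a graph on a vertex set $V$. Its \textit{whiskered graph} $G$ is obtained by attaching a new leaf $v'$ to each $v\in V$, so that $n=2|V|$. For $U\subset V$, let $c(U)$ be the number of components of $H[U]$. The cut sets of $G$ are the sets $V\setminus U$ such that $N[U]=V$ in $H$, and
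\[
\dim R/P_{V\setminus U}=n+c(U).
\]
In particular $\CC(G)$ is closed under taking subsets, hence strongly accessible. We write $\Ind(H)$ for the simplicial complex of independent sets of $H$. Neighborhoods in this section are taken in $H$.

\begin{example}
If $H$ is the $4$-cycle, then $\dim B=10$, and $\depth B=9$ by Theorem \ref{T.depth}. The complex $\Ind(H)$ consists of two disjoint edges. By Theorem \ref{T.whisker} below, $B$ is not sequentially $(S_2)$.
\end{example}

We first transfer depth estimates from Stanley--Reisner rings to the rings attached to whiskers. For a finite set $W$ and $v\in W$, put
\[
Q_v=K[x_v,y_v,x_{v'},y_{v'}]/(x_vy_{v'}-x_{v'}y_v),\qquad \overline Q_v=Q_v/(x_v,y_v),\qquad Q=\bigotimes_{v\in W}Q_v.
\]
For $F\subset W$, let $Q(F)$ be the sum of the multigraded components of $Q$ having positive degree in $(x_v,y_v)$ exactly for $v\in F$. If $\FF$ is a difference of simplicial complexes on $W$, then $Q[\FF]=\bigoplus_{F\in\FF}Q(F)$ is a subquotient of the $Q$-module $Q$. For $E\subset W$, the ring
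\[
Q_E=Q/(x_v,y_v:v\notin E)=\bigoplus_{F\subset E}Q(F)
\]
is Cohen--Macaulay of dimension $2|W|+|E|$.

Given a simplicial complex $\Gamma$ on $W$, let $\Gamma(e)$ be the set of faces $F$ such that the largest facets containing $F$ have exactly $e$ elements. This is a difference of simplicial complexes. The layer $L_e$ of $K[\Gamma]$ is spanned by the monomials with support in $\Gamma(e)$.

\begin{lemma}\label{L.transfer}
Suppose that the layer $L_e$ of $K[\Gamma]$ satisfies $(S_r)$. Let $M$ be a graded Cohen--Macaulay module of dimension $\mu$ over a polynomial ring in further variables, and let $R'$ be the polynomial ring in all the variables. Then, for every prime $\pp$ of $R'$,
\[
\depth\,(M\otimes_KQ[\Gamma(e)])_\pp\ge\min\{r,\ \mu+2|W|+e-\dim R'/\pp\}.
\]
\end{lemma}

\begin{proof}
Put $\FF=\Gamma(e)$, and for $E\subset W$ let $\FF_E=\{F\in\FF:F\supset E\}$. Invert the variables of $K[\Gamma]$ indexed by $E$, and form the extended \v Cech complex of $L_e$ on the remaining variables. As in Hochster's formula, its part of multidegree zero is the cochain complex of $\FF_E$, shifted down by $|E|$. The localization of $L_e$ at the prime generated by the remaining variables is zero or has dimension $e-|E|$. Hence
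\begin{equation}\label{Eq.terai}
H^{i+|E|}(\FF_E)=0\quad\text{for }i<\min\{r,e-|E|\}.
\end{equation}

Consider the complex
\[
D=\bigotimes_{v\in W}\big(Q_v\oplus\overline Q_v\to\overline Q_v\big),
\]
where each factor lies in degrees $0$ and $1$ and has differential $(f,g)\mapsto\overline f-g$. Its summands are indexed by the pairs $E\subset F\subset W$. Here $v\in E$ selects $Q_v$, $v\notin F$ selects the copy of $\overline Q_v$ in degree $0$, and $v\in F\setminus E$ selects the copy in degree $1$. The summand $(E,F)$ is $Q_E$, in degree $|F\setminus E|$. The differential removes an element from $E$ or adds one to $F$. So the summands with $F\in\FF$ form a subquotient complex $D[\FF]$.

The natural map $Q[\FF]\to D[\FF]$ is a quasi-isomorphism. Indeed, $Q(F')$ occurs in the summands with $F'\subset E\subset F$. For fixed $F$, these form an acyclic complex unless $F=F'$.

Now filter $M\otimes D[\FF]$ by $|E|$. Each quotient is a direct sum of complexes $M\otimes Q_E\otimes C^\bullet(\FF_E)$, shifted down by $|E|$. Up to quasi-isomorphism, such a complex is a sum of copies of $M\otimes Q_E$. By \eqref{Eq.terai}, they are placed in degrees $i\ge\min\{r,e-|E|\}$. The module $M\otimes Q_E$ is Cohen--Macaulay, so its depth at $\pp$ is at least
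\[
\delta=\max\{0,\ \mu+2|W|+|E|-\dim R'/\pp\}.
\]
Each copy thus contributes to local cohomology at $\pp$ only in degrees at least $i+\delta$, and $i+\delta$ is at least the claimed bound.
\end{proof}

The next theorem reduces the problem to monomial edge ideals. Edge ideals are also used to study symbolic powers of binomial edge ideals, including those of whiskered graphs, in \cite{NS26}.

\begin{theorem}\label{T.whisker}
Let $G$ be the whiskered graph of $H$, and let $2\le r\le\infty$. Then $R/J_G$ is sequentially $(S_r)$ if and only if $K[\Ind(H-N[U])]$ is sequentially $(S_r)$ for every $U\subset V$.
\end{theorem}

\begin{proof}
Put $\Gamma_U=\Ind(H-N[U])$, and assume first that $B$ is sequentially $(S_r)$. Invert every $x_{v'}$ and set $s_v=y_{v'}/x_{v'}$. Then $y_v=s_vx_v$, and $B$ becomes
\[
K[x_{v'}^{\pm1},s_v,x_v:v\in V]\big/\big(x_vx_w(s_v-s_w):\{v,w\}\in E(H)\big).
\]
Fix $U$. Invert also $x_u$ for $u\in U$, and $s_v-s_w$ for every edge $\{v,w\}$ not contained in $U$. The relations become $s_v=s_w$ for the edges inside $U$, $x_w=0$ for $w\in N(U)$, and $x_vx_w=0$ for the edges of $H-N[U]$. We obtain $K[\Gamma_U]\otimes_KP$, where $P$ is the localization of a polynomial ring at a nonzero element. Its layers are localizations of those of $B$, and they are obtained from those of $K[\Gamma_U]$ by tensoring with $P$. Since $(S_r)$ descends along faithfully flat maps, $K[\Gamma_U]$ is sequentially $(S_r)$.

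For the converse, we first compute the layers of $B$. For $U\subset V$, let $B(U)$ be the sum of the components $B_a$ such that the support of $a$ meets $V$ exactly in $U$. Put
\[
d(U)=c(U)+\alpha(H-N[U]),
\]
where $\alpha$ denotes the independence number. If $U'\supset U$, then $c(U')\le d(U)$, because each component of $H[U']$ either meets $U$ or avoids $N[U]$. If $U'\not\supset U$, then $B(U)$ maps to zero in $R/P_{V\setminus U'}$. Hence $B(U)$ vanishes on all irreducible components of dimension greater than $n+d(U)$.

On the other hand, let $U'$ be the union of $U$ and a maximum independent set of $H-N[U]$. Then $N[U']=V$ and $c(U')=d(U)$. The components of $H[U]$ remain components of $H[U']$, so Lemma \ref{L.pieces} shows that $B(U)$ injects into $R/P_{V\setminus U'}$. Since the ideals $I_d$ are multigraded, we conclude that
\[
L_{n+d}=\bigoplus_{d(U)=d}B(U).
\]

Write $U=U_0\sqcup F$, where $F$ is the set of isolated vertices of $H[U]$. Then $F$ is a face of $\Gamma_{U_0}$, and $d(U)=d$ if and only if $F\in\Gamma_{U_0}(d-c(U_0))$. Multiplying by a variable can only enlarge $U_0$, so we may filter $L_{n+d}$ by $|U_0|$. By Lemma \ref{L.pieces}, the quotients are direct sums of the modules
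\begin{equation}\label{Eq.quotient}
M\otimes_KQ[\Gamma_{U_0}(d-c(U_0))],\qquad M=K[x_{w'},y_{w'}:w\in N(U_0)]\otimes\bigotimes_CM_C.
\end{equation}
Here $Q$ is formed on $W=V\setminus N[U_0]$, and $C$ runs over the components of $H[U_0]$. The module $M_C$ is the ideal $\prod_{u\in C}(x_u,y_u)$ in the ring defined by the $2$-minors of the generic matrix with columns $u,u'$ for $u\in C$.

That ring is the Segre product of polynomial rings $S$ and $T$ in $2$ and $2|C|$ variables, and $M_C\cong\bigoplus_iS_{i+|C|}\otimes T_i$. By the K\"unneth formula \cite[Theorem 4.1.5]{GW78}, the local cohomology of $M_C$ below the top degree is made up of the spaces
\[
H^2_{S_+}(S)_{i+|C|}\otimes T_i\qquad\text{and}\qquad S_{i+|C|}\otimes H^{2|C|}_{T_+}(T)_i.
\]
These vanish for all $i$. So $M_C$ is Cohen--Macaulay of dimension $2|C|+1$, and $M$ is Cohen--Macaulay of dimension $2|N[U_0]|+c(U_0)$.

By Lemma \ref{L.transfer}, each module in \eqref{Eq.quotient} has depth at least $\min\{r,n+d-\dim R/\pp\}$ at every prime $\pp$ of $R$. The same then holds for $L_{n+d}$. As $\dim(L_{n+d})_\pp\le n+d-\dim R/\pp$, this layer satisfies $(S_r)$.
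\end{proof}

We are now ready to realize an arbitrary pure complex $\Delta$. Recall from \cite{T07} that $K[\Delta]$ satisfies $(S_r)$ if and only if, for every face $F$,
\[
\widetilde H_i(\link_\Delta(F);K)=0\quad\text{for all }i<\min\{r-1,\dim\link_\Delta(F)\}.
\]
This condition passes to links and to joins with Cohen--Macaulay complexes. It also holds for $\Delta$ if and only if it holds for the barycentric subdivision. Indeed, the links of the subdivision are, up to homeomorphism, the links of $\Delta$ and their iterated suspensions.

\begin{theorem}\label{T.universal}
Let $\Delta$ be a pure simplicial complex. Let $H$ be the graph whose vertices are the nonempty faces of $\Delta$, two faces being adjacent if neither contains the other. Let $G$ be the whiskered graph of $H$. Then $\CC(G)$ is strongly accessible, and for every field $K$ and every $2\le r\le\infty$
\[
R/J_G\text{ is sequentially }(S_r)\iff K[\Delta]\text{ satisfies }(S_r).
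\]
\end{theorem}

\begin{proof}
The complex $\Ind(H)$ is the barycentric subdivision of $\Delta$. It is pure, so its Stanley--Reisner ring has a single layer. Thus Theorem \ref{T.whisker} with $U=\emptyset$ gives the forward implication.

Conversely, assume that $K[\Delta]$ satisfies $(S_r)$. By Theorem \ref{T.whisker}, it is enough to show that $\Ind(H-N[U])$ is pure and satisfies $(S_r)$ for every nonempty $U$. This is the order complex of the poset $Z$ of nonempty faces that lie outside $U$ and are comparable with all members of $U$.

A face comparable with two incomparable faces lies above both or below both. It follows that the components of $H[U]$ can be numbered $U_1,\dots,U_k$ so that every member of $U_i$ is contained in every member of $U_{i+1}$. It also follows that $Z$ is the ordinal sum of posets $Z_0,\dots,Z_k$, where $Z_i$ consists of the elements of $Z$ lying above $U_1,\dots,U_i$ and below $U_{i+1},\dots,U_k$.

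Let $F_i$ be the union of the members of $U_i$, with $F_0=\emptyset$. For $i<k$, the poset $Z_i$ is the Boolean interval from $F_i$ to the intersection of the members of $U_{i+1}$, possibly without one or both endpoints. Its order complex is Cohen--Macaulay. The poset $Z_k$ consists of the faces containing $F_k$, possibly without $F_k$ itself. Its order complex is $\{\emptyset\}$, or the barycentric subdivision of $\link_\Delta(F_k)$, or a cone over that subdivision. The order complex of $Z$ is the join of these complexes, so it is pure and satisfies $(S_r)$.
\end{proof}

\begin{corollary}
\ 
\begin{enumerate}
\item There is a graph $G$ on $62$ vertices such that $R/J_G$ is sequentially Cohen--Macaulay if and only if $\operatorname{char}K\ne2$.
\item For every $r\ge2$ there is a graph $G$ such that, over every field, $R/J_G$ is sequentially $(S_r)$ but not sequentially $(S_{r+1})$.
\end{enumerate}
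In both cases $\CC(G)$ is strongly accessible, and $\depth R/J_G=n+c(G)$ over every field.
\end{corollary}

\begin{proof}
Apply Theorems \ref{T.universal} and \ref{T.depth}. For (1), take the six-vertex triangulation of the real projective plane, which has $31$ nonempty faces. For (2), take a triangulation of the product of two spheres of dimensions $r-1$ and $r$.
\end{proof}

\end{document}
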